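# Nuclear-model-independent event numbers of supernova neutrinos at spallation neutron sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predicted event numbers of supernova neutrinos on nuclei rest on a nuclear model or on a fitted cross-section template. We determine what the accelerator neutrinos of a spallation neutron source imply without either. Every cross section compatible with the V−A lepton current and a given threshold is shown to be a positive superposition of one family of elementary functions. This gives the optimal lower bound on the supernova event number, both when the beam events are only counted and when their energies are measured. The bounds hold for all multipoles, and the detector efficiency cancels in them. They are evaluated for the China Spallation Neutron Source and two other facilities, with Fermi-Dirac and "beta fit" spectra. For the template used in the most recent data-driven analysis, we also obtain an exact formula for the supernova event number in terms of the beam electron spectrum alone.

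## 1 Introduction

The next Galactic core-collapse supernova (SN) will be observed in several neutrino flavors. Much of the information on $\nu_e$ and on the heavy flavors will come from reactions on nuclei [1]. Many of these cross sections are poorly known, and a wrong model can strongly bias the inferred SN parameters [2].

The China Spallation Neutron Source (CSNS), the Spallation Neutron Source at Oak Ridge (SNS) and the European Spallation Source (ESS) are sources of neutrinos from pion and muon decay at rest, with energies close to those of SN neutrinos. Huang, Guo and Young [3] therefore proposed using detectors at these facilities to observe a SN, and calculated the event numbers. Their results for carbon and oxygen use fixed, spectrum-averaged theoretical cross sections and contain undetermined detector efficiencies. The accelerator neutrinos enter only as a background.

A known flux can instead serve as a calibration. Jachowicz and McLaughlin [4] suggested this for beta beams, and Hajjar, Nairat and Beacom [5] for solar neutrinos. The closest work to ours is that of Cheng et al. [6], who fit mock solar and decay-at-rest data on argon with 200 weights multiplying the phase space of allowed transitions. They check the bias of this template against a nuclear model and leave general differential cross sections for future work.

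In this paper general cross sections are treated. The starting point is the structure-function decomposition of Lee and Yang [7]. Structure functions also underlie recent data-driven fits for accelerator oscillation experiments [8]. The idea of bounding a rate through monotonicity and extreme elements is borrowed from halo-independent dark matter analyses [9]. To our knowledge, the representation (9), the optimal bounds (11) and (19), and the exact formula (23) are new. All numbers are evaluated from the formulas given, without simulation.

## 2 SN neutrino event numbers at CSNS

As in Ref. [3], we take a SN at 10 kpc which shares $3\times10^{53}$ erg equally among six species. A species with mean energy $\langle E\rangle$ has fluence spectrum $F=\Phi f$, where $\int f\,dE=1$ and

$$\Phi=2.608\times10^{12}\,({\rm MeV}/\langle E\rangle)\ {\rm cm^{-2}}. \tag{1}$$

The Fermi-Dirac (FD) and "beta fit" (BF) spectra are

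$$f_{\rm FD}=\frac{E^2}{F_2(\eta)T^3\,(e^{E/T-\eta}+1)},\qquad f_{\rm BF}=\frac{E^{\beta-1}e^{-E/T}}{\Gamma(\beta)T^\beta}. \tag{2}$$

Here $F_2(\eta)=\int_0^\infty t^2dt/(e^{t-\eta}+1)$, and $T=\langle E\rangle/\beta$ in the BF case.

Collective, shock, Mikheyev-Smirnov-Wolfenstein and Earth matter effects enter through a survival probability $p$. We let $p$ depend arbitrarily on energy and time, with $p\le p_{\max}$. For $x=\mu,\tau$, the fluence at the detector obeys

$$F^D_{\nu_e}=pF_{\nu_e}+(1-p)F_{\nu_x}\ge(1-p_{\max})F_{\nu_x}. \tag{3}$$

For a SN above the horizon, the neutrinos arrive as incoherent mass eigenstates. Then $p=\sum_i|U_{ei}|^2P_{e\to i}\le|U_{e1}|^2\simeq0.68$, whatever conversion occurred in the star (see Ref. [10] for constraints of this kind). Neutral-current event numbers do not depend on $p$.

The accelerator neutrinos consist of prompt $\nu_\mu$ with energy $E_\pi=29.79$ MeV and delayed $\nu_e$ and $\bar\nu_\mu$ with spectra

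$$f_e=\frac{12E^2(M-E)}{M^4},\qquad f_\mu=\frac{2E^2(3M-2E)}{M^4},\qquad E\le M=52.83\ {\rm MeV}. \tag{4}$$

Let $\sigma(E)$ be the cross section of a channel, with the efficiency included. With $N_T$ targets the expected event number is

$$N=N_T\Phi\langle\sigma\rangle_f,\qquad \langle\sigma\rangle_f=\int f\sigma\,dE. \tag{5}$$

The subscripts $e$ and $\mu$ will refer to the spectra (4). We make three assumptions.

(A) The reaction is of first order in the Fermi constant, with a V−A current of massless plane-wave leptons, on an unpolarized target at rest.

(B) The energy transfer $\omega$ is at least some $\omega_0>0$.

(C) The efficiency may depend on the nuclear final state in any rotation-invariant way. It does not depend on the lepton direction and does not decrease with the lepton energy $y=E-\omega$.

Assumption (A) omits radiative corrections and, for charged currents, the electron mass and Coulomb distortion. A constant Coulomb factor cancels in all the results. Nothing is assumed about nuclear wave functions, currents or multipoles.

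**The possible cross sections.** Let $q$ be the three-momentum transfer, and put $Q^2=q^2-\omega^2$, $a=(q+\omega)/2$ and $b=(q-\omega)/2$. The physical region $\omega\le q\le E+y$ is $b\ge0$, $E\ge a$.

The lepton current is conserved, so only the three polarizations orthogonal to the four-momentum transfer contribute. The hadronic tensor is positive semidefinite, and rotation invariance makes it diagonal in the helicity basis. The diagonal elements of the lepton tensor are proportional to $Q^2/q^2$ times

$$(E+y+q)^2,\qquad 2[(E+y)^2-q^2],\qquad (E+y-q)^2 .$$

The flux factor and the phase space give $d\omega\,dQ^2/E^2$. For an efficiency independent of $y$, this yields the known decomposition [7]

$$S(E)\equiv E^2\sigma(E)=\int\theta(E-a)\left[(E+b)^2dW_++(E+b)(E-a)\,dW_0+(E-a)^2dW_-\right]. \tag{6}$$

The $W$'s are positive measures in $(\omega,q)$ that do not depend on $E$. The same form holds for antineutrinos.

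We now reduce these three functions of two variables to one function of one variable. An efficiency obeying (C) is a positive superposition of steps $\theta(y-y_c)$. Each step replaces $\theta(E-a)$ by $\theta(E-a')$, with $a'=\max(a,\omega+y_c)$.

By (B), both $b=a-\omega$ and $-a$ lie in the interval $[-a',a'-\omega_0]$. Each linear factor in Eq. (6) is therefore a convex combination of $E-a'$ and $E+a'-\omega_0$. With $v=E-\omega_0/2$ and $u=a'-\omega_0/2>0$, it follows that $S$ is a positive superposition of

$$\theta(v-u)(v+u)^2,\qquad\theta(v-u)(v^2-u^2),\qquad\theta(v-u)(v-u)^2. \tag{7}$$

The last two functions are positive superpositions of the first. To see this, integrate $(v+t)^2t^{g-2}$ from 1 to $v$. The coefficient of $v^{g+1}$ is

$$\frac1{g-1}+\frac2g+\frac1{g+1}=\frac{4g^2-2}{g(g^2-1)},$$

which vanishes for $g=\pm\gamma$, where $\gamma=1/\sqrt2$. For these values the remaining terms give

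$$\int_1^v(v+t)^2t^{g-2}dt=2(v^2-1)+2g(v-1)^2 .$$

Taking the sum and the difference of the two cases and rescaling, we have for all $u,v>0$

$$\begin{aligned}v^2-u^2&=\frac u2\int_u^v(v+t)^2\cosh\!\Big(\gamma\ln\frac tu\Big)\frac{dt}{t^2},\\ (v-u)^2&=\gamma u\int_u^v(v+t)^2\sinh\!\Big(\gamma\ln\frac tu\Big)\frac{dt}{t^2}.\end{aligned} \tag{8}$$

The weights of $(v+t)^2$ are independent of $v$ and nonnegative for $t\ge u$. Hence every cross section obeying (A)–(C) has the form

$$\boxed{\ \sigma(E)=\int_{[\omega_0,E]}\Big(1+\frac{a-\omega_0}{E}\Big)^2d\mu(a),\qquad d\mu\ge0.\ } \tag{9}$$

Conversely, every positive $\mu$ arises from Eq. (6) with $W_0=W_-=0$ and $W_+$ supported at $\omega=\omega_0$. Equation (9) is thus the complete content of the assumptions, and "optimal" below means optimal under (A)–(C). In particular, $S$ is nondecreasing.

**Beam events that are only counted.** For any spectrum $f$, define

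$$A_f(a)=\int_a^\infty f(E)\Big(1+\frac{a-\omega_0}{E}\Big)^2dE,\qquad G_f(a)=\int_a^\infty\frac{f(E)}{E^2}\,dE. \tag{10}$$

Exchanging the order of integration gives $\langle\sigma\rangle_f=\int A_f\,d\mu=\int G_f\,dS$. Let $N_b$ be the expected number of events from a beam $\nu_e$ fluence $\Phi_b$ in the same detector. The first of these expressions gives

$$\boxed{\ N\ge\rho\,\frac{\Phi}{\Phi_b}\,N_b,\qquad\rho=\inf_{\omega_0\le a<M}\frac{A_f(a)}{A_e(a)}.\ } \tag{11}$$

The cross section, the target number and the efficiency have all dropped out. The constant $\rho$ is optimal, because a point mass $\mu$ at $a$ gives exactly the ratio $A_f(a)/A_e(a)$.

There is no upper bound if $f$ extends above $M$, since adding mass at $a>M$ increases $N$ and leaves all beam data unchanged. Every value above the bound (11) is therefore possible.

The second expression gives a constant that is the same for all nuclei:

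$$\rho\ge\rho_e\equiv\inf_{0\le a<M}\frac{G_f(a)}{G_e(a)}. \tag{12}$$

For neutral currents, the beam measures the prompt value $\sigma(E_\pi)$ and the delayed sum $\Sigma=\langle\sigma\rangle_e+\langle\bar\sigma\rangle_\mu$, where $\bar\sigma$ refers to antineutrinos. Define $\rho_\mu$ as in Eq. (12) with $G_\mu$ in the denominator, and put

$$\lambda=\min(\rho_e,\rho_\mu),\qquad\kappa=E_\pi^2\inf_{0\le a\le E_\pi}\,[G_f(a)-\lambda G_e(a)]\ge0. \tag{13}$$

Then $G_f\ge\lambda G_e+\kappa\,\theta(E_\pi-a)/E_\pi^2$ and $G_f\ge\lambda G_\mu$ for all $a$. Integrating the first inequality against $d(E^2\sigma)$ and the second against $d(E^2\bar\sigma)$, we find

$$\langle\sigma+\bar\sigma\rangle_f\ge\lambda\Sigma+\kappa\,\sigma(E_\pi). \tag{14}$$

These constants are easy to evaluate. With $d=M-a$ and $z=e^{\eta-a/T}$,

$$G_e=\frac{6d^2}{M^4},\quad G_\mu=\frac{2d(M+d)}{M^4},\quad G_{\rm FD}=\frac{\ln(1+z)}{F_2(\eta)T^2},\quad G_{\rm BF}=\frac{\Gamma(\beta-2,a/T)}{\Gamma(\beta)T^2}. \tag{15}$$

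The function $m(a)=-G_f/G_f'$ is convex and nonincreasing for both families. For BF with $\beta\ge3$, this follows from

$$m=\int_0^\infty(1+t/a)^{\beta-3}e^{-t/T}dt .$$

For FD, $m=T(1+1/z)\ln(1+z)$, and $dm/d\ln z=T[1-\ln(1+z)/z]$ is positive and increasing in $z$.

The derivatives of $G_f/G_e$ and $G_f/G_\mu$ have, respectively, the signs of

$$m(a)-\frac d2\qquad{\rm and}\qquad m(a)-\frac{d(M+d)}{M+2d}. \tag{16}$$

Both functions are convex in $a$ and positive at $a=M$, so each is negative on at most one interval. Each infimum is therefore attained either at $a=0$ or at the largest zero of (16), which we call $a_e$ or $a_\mu$. For example, $\beta=3$ and $T\le M/2$ give $a_e=M-2T$ and

$$\rho_e=\frac1{48}\Big(\frac MT\Big)^4e^{2-M/T}. \tag{17}$$

Little is lost in replacing $\rho$ by $\rho_e$. Put $c=2a_e-\omega_0$, $m=m(a_e)$ and $t=E-a_e$, with $a_e\ge\omega_0$. The quotient $A_f(a_e)/G_f(a_e)$ is the mean of $(c+t)^2$ with weight $f/E^2$ on $t\ge0$. Since $m(a)$ is nonincreasing, $G_f(a_e+t)\le G_f(a_e)e^{-t/m}$, so $\langle t\rangle\le m$ and $\langle t^2\rangle\le2m^2$. For the beam the weight is proportional to $2m-t$ on $[0,2m]$. Hence

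$$1\le\frac\rho{\rho_e}\le\frac{c^2+2cm+2m^2}{c^2+\frac43cm+\frac23m^2}, \tag{18}$$

whenever the infimum (12) is attained at $a_e$.

Table 1 gives the constants at the softest and hardest corners of the $\nu_x$ parameter ranges of Ref. [3]. In all four cases both ratios exceed 1.28 at $a=0$, so the infima lie at $a_e$ and $a_\mu$. Also $E_\pi<a_e$, and $G_f/G_e<0.76$ at $E_\pi$. Both factors in $G_e\,(G_f/G_e-\lambda)$ are then smallest on $[0,E_\pi]$ at $a=E_\pi$, which fixes $\kappa$.

**Table 1.** Constants in Eqs. (12)–(14). The spectra are labelled FD$(T,\eta)$ and BF$(\langle E\rangle,\beta)$, with energies in MeV. The last row follows from Eq. (18) for $\omega_0\le18$ MeV.

| | FD(7, 0) | FD(9, 2) | BF(15, 6) | BF(18, 3.5) |
|---|---|---|---|---|
| $\langle E\rangle$ | 22.06 | 32.45 | 15 | 18 |
| $a_e$ | 38.80 | 33.27 | 46.94 | 41.95 |
| $\rho_e$ | 0.2917 | 0.7412 | 0.00273 | 0.1081 |
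| $a_\mu$ | 44.91 | 41.93 | 49.75 | 46.87 |
| $\lambda=\rho_\mu$ | 0.1497 | 0.4925 | 0.00063 | 0.0443 |
| $\kappa$ | 0.0871 | 0.0964 | 0.0171 | 0.0640 |
| $\rho/\rho_e$ at most | 1.09 | 1.15 | 1.03 | 1.06 |

**Beam events with measured energy.** In the tagged reaction $^{12}{\rm C}(\nu_e,e^-)^{12}{\rm N}_{\rm g.s.}$, the electron energy determines $E$. The beam then measures $\sigma$ up to some energy $X\le M$, and only the SN neutrinos above $X$ need a bound. For $E\ge X$, Eq. (9) gives

$$S(E)\ge P_X(E)\equiv\int_{[\omega_0,X]}(E+a-\omega_0)^2d\mu(a).$$

This function can be expressed through the data. Put $\xi=X-\omega_0/2$ and $s=a-\omega_0/2$, and square the identity

$$2\xi(v+s)=(v+\xi)(\xi+s)+(v-\xi)(\xi-s).$$

Write $\xi^2-s^2$ and $(\xi-s)^2$ by Eq. (8), with $(u,v)$ replaced by $(\xi,s)$. Integrating against $d\mu$ and using Eq. (9) again, we obtain

$$\boxed{\ \langle\sigma\rangle_f\ge\int_{\omega_0}^Xf\sigma\,dE+\int_X^\infty\frac{f\,P_X}{E^2}\,dE,\ } \tag{19}$$

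where

$$P_X(E)=\Big(\frac{v+\xi}{2\xi}\Big)^2S(X)+\int_{\omega_0/2}^{\xi}\frac{S(t+\omega_0/2)}{4\xi t^2}\Big[(v^2-\xi^2)\cosh\!\Big(\gamma\ln\frac\xi t\Big)+\gamma(v-\xi)^2\sinh\!\Big(\gamma\ln\frac\xi t\Big)\Big]dt. \tag{20}$$

The data enter with positive weights and are not differentiated. The bound is optimal for every $f$: deleting the part of $\mu$ above $X$ preserves $\sigma$ up to $X$ and gives equality.

**Event numbers.** The CSNS detector of Ref. [3] contains $3.45\times10^{31}$ carbon nuclei. In place of its own beam counts we use the measurements of LSND [11] and KARMEN [12]. In units of $10^{-42}\ {\rm cm^2}$, these are:

- $^{12}{\rm N}$ ground state: $\langle\sigma\rangle_e=8.9\pm0.3\pm0.9$.
- $^{12}{\rm N}$ excited states: $\langle\sigma\rangle_e=4.3\pm0.4\pm0.6$.
- 15.11 MeV level of $^{12}{\rm C}$: $\Sigma=10.4\pm1.0\pm0.9$ and $\sigma(E_\pi)=3.2\pm0.5\pm0.4$.

Equations (3), (12) and (14) give

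$$N_{\rm CC}\ge(1-p_{\max})N_T\Phi\,\rho_e\langle\sigma\rangle_e,\qquad N_{\rm NC}\ge2N_T\Phi\,[\lambda\Sigma+\kappa\sigma(E_\pi)].$$

Only neutrinos emitted as $\nu_x$ or $\bar\nu_x$ are counted, since the others can only add events. The results are shown in Table 2.

**Table 2.** Lower bounds on the expected numbers of SN neutrino reactions at CSNS. The charged-current rows are to be multiplied by $1-p_{\max}$. The entries use central measured values and inherit their uncertainties of 11–20%.

| Reaction | FD(7, 0) | FD(9, 2) | BF(15, 6) | BF(18, 3.5) |
|---|---|---|---|---|
| $^{12}{\rm C}(\nu_e,e^-)^{12}{\rm N}_{\rm g.s.}$ | 10.5 | 18.2 | 0.14 | 4.8 |
| $^{12}{\rm C}(\nu_e,e^-)^{12}{\rm N}^*$ | 5.1 | 8.8 | 0.07 | 2.3 |
| $^{12}{\rm C}(\nu,\nu')^{12}{\rm C}^*(15.11)$ | 14.9 | 30.1 | 0.73 | 6.6 |

To judge the strength of the bounds, consider the usual approximation $\sigma\propto(E-16.83\ {\rm MeV})^2$ for the ground-state reaction. In the column order of the tables, it gives $\langle\sigma\rangle_f/\langle\sigma\rangle_e=0.477$, 1.49, 0.046 and 0.207. We find the following.

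(i) The beam count alone guarantees about 61%, 50%, 6% and 52% of the event numbers in this approximation. The counting bound is thus weak for the cold, strongly pinched spectrum.

(ii) Energy information removes that weakness. For $X\to M$, Eq. (19) guarantees about 85%, 68%, 99.9% and 95%, even when $P_X$ is replaced by the smaller quantity $S(X)$.

(iii) The excited states of $^{12}{\rm N}$ were not included in Ref. [3]. They are reached largely by forbidden transitions, which the template of Ref. [6] does not describe exactly. They raise the charged-current bound by 48%.

(iv) For $p=0$, the same approximation gives 17 and 37 ground-state events for FD, against 2.5 and 9.2 for BF. Reference [3] finds more carbon events for BF than for FD. That ordering results from using the same averaged cross section for both families, which makes the event number proportional to $1/\langle E\rangle$.

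## 3 SN neutrino event numbers at other spallation neutron sources

The constants $\rho_e$, $\lambda$ and $\kappa$ do not depend on the nucleus. They apply unchanged to the SNS detector of Ref. [3], with $3.81\times10^{31}$ carbon nuclei, and to the ESS detector, with $1.67\times10^{34}$ oxygen nuclei. The decay-at-rest cross section on oxygen is being measured by COHERENT [13]. We write it as $\langle\sigma\rangle_e=s_{\rm O}\times10^{-42}\ {\rm cm^2}$. Table 3 lists the results.

**Table 3.** Lower bounds on the expected numbers of SN neutrino reactions at SNS and ESS, with the conventions of Table 2.

| Detector | Reaction | FD(7, 0) | FD(9, 2) | BF(15, 6) | BF(18, 3.5) |
|---|---|---|---|---|---|
| SNS | $^{12}{\rm C}(\nu_e,e^-)$, all states | 17.3 | 29.9 | 0.23 | 7.8 |
| SNS | $^{12}{\rm C}(\nu,\nu')^{12}{\rm C}^*(15.11)$ | 16.5 | 33.2 | 0.81 | 7.3 |
| ESS | $^{16}{\rm O}(\nu_e,e^-)$, all states | $575\,s_{\rm O}$ | $994\,s_{\rm O}$ | $7.9\,s_{\rm O}$ | $261\,s_{\rm O}$ |

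As shown above, an upper bound needs a further assumption. For the argon detector at SNS, Ref. [6] adopts a template of the form

$$\frac{d\sigma}{dy}=h(y)\int_{[\omega_0,\omega_1]}dB(\omega)\,\delta(E-y-\omega), \tag{21}$$

with $\omega_1=45$ MeV and $B$ supported on 200 points. The nuclear strength $B$ is unknown, and only the electron energy $y$ is observed. We now solve this case exactly, for arbitrary discrete or continuous $B$.

Equation (21) replaces assumptions (A)–(C). The function $h$ may contain the electron mass, the Fermi function and the efficiency, and it needs to be known only up to normalization. We require $h$ to be bounded away from zero on $[y_c,M-\omega_0]$, for some $0<y_c<M-\omega_1$.

The beam electron spectrum and the SN event number are

$$n_b(y)=N_T\Phi_b\,h(y)\int dB(\omega)f_e(y+\omega),\qquad N=N_T\int dB(\omega)H(\omega),$$

where $H(\omega)=\int h(y)F^D_{\nu_e}(y+\omega)\,dy$. We take $H$ to be twice continuously differentiable, as it is for smooth thermal spectra.

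Choose a smooth function $\chi$ equal to 0 for $y\le y_c$ and to 1 for $y\ge M-\omega_1$. Put $J(y)=\chi(y)H(M-y)$ for $0\le y\le M-\omega_0$. We seek a function $U$ such that

$$\int_0^{M-\omega}U(y)f_e(y+\omega)\,dy=J(M-\omega).$$

This is the convolution equation $U*k=J$, with $k(t)=f_e(M-t)=12t(M-t)^2/M^4$. Values beyond $M-\omega_0$ do not enter, so we may continue $k$ as a polynomial and $J$ with compact support. Denote the Laplace variable by $\zeta/M$. Then

$$\hat k=\frac{12(\zeta^2-4\zeta+6)}{\zeta^4},\qquad\frac{12}{\hat k}=\zeta^2+4\zeta+10+\frac{16(\zeta-2)-28}{(\zeta-2)^2+2}.$$

Since $J(0)=J'(0)=0$, inversion gives

$$\begin{aligned}U(y)&=\frac1{12}\Big[M^2J''(y)+4MJ'(y)+10J(y)+\frac1M\int_0^yR\Big(\frac{y-t}M\Big)J(t)\,dt\Big],\\ R(\tau)&=e^{2\tau}\big[16\cos(\sqrt2\,\tau)-14\sqrt2\,\sin(\sqrt2\,\tau)\big].\end{aligned} \tag{22}$$

The function $U$ vanishes below $y_c$, and $J(M-\omega)=H(\omega)$ on the support of $B$. Integrating the convolution equation against $dB$ therefore yields

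$$\boxed{\ N=\frac1{\Phi_b}\int_{y_c}^{M-\omega_0}\frac{U(y)}{h(y)}\,n_b(y)\,dy.\ } \tag{23}$$

This has the following consequences.

(i) The sum $\Phi_b^{-1}\sum_jU(y_j)/h(y_j)$ over recorded beam events is an unbiased estimator of $N$ for every $B$. Its Poisson variance is $\Phi_b^{-2}\int(U/h)^2n_b\,dy$, which is finite and inversely proportional to the beam exposure.

(ii) The function $H$ may be restricted to one bin of SN electron energy, or computed with the response of another detector using the same nucleus. With the ratio of target numbers included, Eq. (23) then predicts the whole SN electron spectrum in that detector.

(iii) Within the template (21), the true beam electron spectrum alone determines the SN signal. No grid, mode truncation, prior or second source is needed for this conclusion. The incomplete coverage of the SN modes by decay-at-rest modes in Ref. [6] thus reflects the finite precision, thresholds and truncation of a realistic analysis, where solar data remain valuable.

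## 4 Summary and discussion

The accelerator neutrinos at a spallation neutron source can replace the theoretical cross sections and unknown efficiencies used in Ref. [3] for $\nu_e$ capture and neutral-current excitation of nuclei. Equation (9) characterizes all cross sections permitted by assumptions (A)–(C). It leads to the optimal bounds (11) and (19), which hold for all multipoles and so remove the template required in Ref. [6]. For the four spectra considered, the nucleus-independent constant $\rho_e$ is within 15% of the optimum. When the template is assumed, Eq. (23) gives the event number exactly.

The general bounds are one-sided, and we have shown that decay-at-rest data cannot make them two-sided. They do not supersede the accurate form-factor calculations available for the individual carbon levels. They are most useful for inclusive reactions on carbon, oxygen and heavier nuclei. The neutral-current bound (14) is not claimed to be optimal.

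We have not bounded the energy-dependent electromagnetic corrections omitted in (A), and Eq. (23) does not include the smearing of beam electron energies. Capture of $\bar\nu_e$ on nuclei is not covered, because the beam contains almost no $\bar\nu_e$. Inverse beta decay and neutrino-electron scattering need no nuclear input.
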